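\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{tr}[theorem]{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\Uo}{U^{opp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dt}{\langle t\rangle}

\begin{document}
\title[Good and Weyl filtrations via the grading by degree]{Good and Weyl filtrations of $GL(m|n)$-supermodules via the grading by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zubkov's criteria for the existence of a good or a Weyl filtration of a $GL(m|n)$-supermodule. The filtration is constructed directly, with no spectral sequence and no Ext-criterion. The criterion for Weyl filtrations is extended to all restricted supermodules, which answers a question of Zubkov. We also obtain short proofs of his results on the injective and tilting supermodules built from Steinberg supermodules.
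\end{abstract}
\maketitle

\section*{Introduction}

The rational supermodules over $G=GL(m|n)$ form a highest weight category \cite{zub1}. Its costandard and standard objects are the induced supermodules $H^0(\lambda)$ and the Weyl supermodules $V(\lambda)$. Since there are infinitely many dominant weights below a given one, it is natural to allow infinite filtrations, decreasing ones for $H^0(\lambda)$ and increasing ones for $V(\lambda)$. For restricted supermodules the existence of such filtrations is governed by the vanishing of $\operatorname{Ext}^1$; see \cite{sz, zubmar}.

In \cite{zub} Zubkov reduced the existence problem to the even subgroup $G_{ev}=GL(m)\times GL(n)$. Let $U$ and $\Uo$ be the lower and upper odd unipotent subsupergroups of $G$. His main theorem (Theorem 8.8 of \cite{zub}) says that a restricted supermodule $M$ has a decreasing good filtration if and only if $H^1(\Uo,M)=0$ and the $G_{ev}$-supermodule $M^{\Uo}$ has a decreasing good filtration. The proof combines a Hochschild--Serre spectral sequence with the Ext-criterion of \cite{zubmar} and the accompanying vanishing of $\operatorname{Ext}^2$. He deduced criteria for Weyl filtrations and for tilting supermodules. He also proved that the tensor product of a Steinberg supermodule with the even Frobenius twist of an indecomposable injective (or tilting) $G_{ev}$-module is again indecomposable injective (or tilting). The injective case rests on the representation theory of $G_rT$ and $G_rB$ and on further spectral sequences.

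In this article we prove these results by linear algebra over an exterior algebra. Every $G$-supermodule is graded by the degree $\lambda_1+\dots+\lambda_m$ of its weights. The condition $H^1(\Uo,M)=0$ means that $M$ is free over the exterior algebra $\Dist(\Uo)$. Sorting a homogeneous basis of $M$ by degree gives a chain of $G$-subsupermodules, and Frobenius reciprocity shows that its factors are induced from the homogeneous components of $M^{\Uo}$. This is essentially the whole proof of Theorem \ref{good}. A graded duality then gives the criterion for Weyl filtrations for all restricted supermodules, which answers Question 8.15 of \cite{zub}. The injectivity statements follow from one observation: the product of the generators of $\Dist(U)$ annihilates the image of each of these generators (Lemma \ref{inj}). No result of \cite{zub} is used.

The idea of filtering a graded free module by the degrees of its generators is not new. Boe, Kujawa and Nakano proved that a finite-dimensional supermodule over a complex Lie superalgebra of type I, semisimple over the even part, has a Kac filtration exactly when it is free over $U(\mathfrak g_{-1})$; see \S 3 of \cite{bkn1} and Theorem 3.3.1 of \cite{bkn2}. Earlier results of this kind are in \cite{hn} and in II.11.2 of \cite{jan}. Our argument adapts this idea to a setting in which the even part is not linearly reductive and the supermodules may be infinite-dimensional. The product of all odd root vectors of one sign goes back to Kac's study of typical weights \cite{kac}. Shibata \cite{shib} has recently computed its action to obtain an equivalence between typical blocks of $G$ and blocks of $G_{ev}$ (see \cite{zhao} for Lie superalgebras). He also gave a projectivity criterion that recovers the projectivity of Steinberg supermodules over Frobenius kernels. We need neither this computation nor the equivalence.

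The first two sections contain the notation, the facts that we quote, and the elementary properties of the grading. The criteria are proved in the third section. The fourth section treats Steinberg supermodules, and the last one shows that the criterion for Weyl filtrations needs a finiteness assumption.

\section{General linear supergroups}

Let $K$ be a field of characteristic different from $2$ and let $G=GL(m|n)$. All morphisms of supermodules are even, and $\Pi$ is the parity shift. Let $T$ be the diagonal torus and $X(T)=\mathbb Z^{m+n}$ its character group. A weight $\lambda$ is \emph{dominant} if $\lambda_1\geq\dots\geq\lambda_m$ and $\lambda_{m+1}\geq\dots\geq\lambda_{m+n}$. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of roots $\epsilon_i-\epsilon_j$ with $i<j$.

For dominant $\lambda$, let $H^0(\lambda)$ be the supermodule induced from the character $\lambda$ of the lower triangular Borel subsupergroup. Its socle $L(\lambda)$ is simple. The Weyl supermodule $V(\lambda)$ is the universal $G$-supermodule generated by an even primitive vector of weight $\lambda$, and its top is $L(\lambda)$. These supermodules are finite-dimensional and all their weights are $\leq\lambda$; see \cite{zub1}. The injective envelope of $L(\lambda)$ is $I(\lambda)$. We write $H^0(\lambda^a)=\Pi^aH^0(\lambda)$ for $a=0,1$, and so on. The subscript $ev$ marks the corresponding $G_{ev}$-modules.

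A \emph{decreasing good filtration} of $M$ is a finite or infinite chain $M=M_0\supseteq M_1\supseteq\dots$ with zero intersection and with factors of the form $H^0(\lambda^a)$. An \emph{increasing Weyl filtration} is a chain $0=M_0\subseteq M_1\subseteq\dots$ with union $M$ and with factors of the form $V(\lambda^a)$. A supermodule that has both is \emph{tilting}. The same terms apply to $G_{ev}$.

Let $\Gamma$ be a finitely generated ideal in the poset of dominant weights. A supermodule \emph{belongs to} $\Gamma$ if the highest weights of all its composition factors lie in $\Gamma$. It is \emph{$\Gamma$-restricted} if, in addition, all its composition multiplicities are finite.

Let $P=U\rtimes G_{ev}$ and $P^{opp}=\Uo\rtimes G_{ev}$ be the subsupergroups of block lower and block upper triangular matrices. The superalgebras
\[
\Lambda_+=\Dist(\Uo),\qquad \Lambda_-=\Dist(U)
\]
are the exterior algebras on the $mn$ matrix units $e_{ij}$ and $e_{ji}$, respectively, where $i\leq m<j$. Supermodules over $\Uo$ and $U$ are the same as supermodules over $\Lambda_+$ and $\Lambda_-$. Let $\mathfrak m_\pm$ be the augmentation ideal of $\Lambda_\pm$, and let $\omega_\pm$ be the product of its $mn$ generators. For a $G$-supermodule $M$, the subsuperspaces
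\[
M^{\Uo}=\{v\in M\mid \mathfrak m_+v=0\},\qquad M_U=\mathfrak m_-M
\]
are $G_{ev}$-stable. The functors $H^1(\Uo,-)$ and $H_1(U,-)$ are the first derived functors of $M\mapsto M^{\Uo}$ and $M\mapsto M/M_U$.

We quote three basic facts.

\smallskip
(A) (Lemma 3.1, Theorem 3.2 and Corollary 3.5 of \cite{bk}.) We have $\Dist(G)=\Lambda_+\Dist(G_{ev})\Lambda_-$. The $G$-supermodules are exactly the locally finite $\Dist(G)$-supermodules that are sums of weight spaces with weights in $X(T)$.

\smallskip
(B) (Lemmas 5.1 and 5.2 of \cite{zub1}.) Regard a $G_{ev}$-supermodule $N$ as a $P$-supermodule with trivial action of $U$, and put $\ind N=\ind_P^GN$. By the block Gauss decomposition, multiplication $\Uo\times P\to G$ is an isomorphism of superschemes. Hence $\ind N\simeq N\otimes K[\Uo]$. In particular, the functor $\ind$ is exact, $\ind N$ is injective over $\Uo$, and the evaluation map $\varepsilon:\ind N\to N$ restricts to a $G_{ev}$-isomorphism $(\ind N)^{\Uo}\to N$. By transitivity of induction, $H^0(\lambda)\simeq\ind H^0_{ev}(\lambda)$.

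\smallskip
(C) (See \cite{zub1}.) Supertransposition gives an anti-automorphism $\phi\mapsto\phi^{\dt}$ of $\Dist(G)$. It fixes $\Dist(T)$ pointwise, preserves $\Dist(G_{ev})$ and interchanges $\Lambda_+$ and $\Lambda_-$. For finite-dimensional $M$, the rule
\begin{equation}\label{action}
(\phi f)(v)=(-1)^{|\phi||f|}f(\phi^{\dt}v)
\end{equation}
makes $M^*$ into a $G$-supermodule $M^{\dt}$. This is a self-duality which fixes $L(\lambda)$ and interchanges $H^0(\lambda)$ and $V(\lambda)$. The same holds for $G_{ev}$.

\smallskip
The algebra $\Lambda_\pm$ is local and Frobenius, with socle $K\omega_\pm$. Therefore its injective, projective and free supermodules coincide. In a free supermodule $M$ the socle is $\omega_\pm M$, the kernel of $\omega_\pm$ is $\mathfrak m_\pm M$, and any lift of a basis of $M/\mathfrak m_\pm M$ is a basis of $M$.

\begin{lm}\label{free}
\begin{enumerate}
\item $H^1(\Uo,M)=0$ if and only if $M$ is $\Lambda_+$-free.
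\item $H_1(U,M)=0$ if and only if $M$ is $\Lambda_-$-free.
\item A morphism of free $\Lambda_+$-supermodules that is bijective on $\Uo$-invariants is an isomorphism.
\end{enumerate}
\end{lm}
\begin{proof}
The $\Uo$-invariants form the socle, which is nonzero in every nonzero supermodule. If $E$ is the injective envelope of $M$, then $E^{\Uo}=M^{\Uo}$, and so $H^1(\Uo,M)\simeq(E/M)^{\Uo}$. This gives (1). Dually, if $R$ is the kernel of a projective cover of $M$, then $H_1(U,M)\simeq R/\mathfrak m_-R$. This gives (2). The morphism in (3) is injective on the socle, hence injective. Its image is a direct summand whose complement has zero socle.
\end{proof}

\section{Gradings and dualities}

The \emph{degree} of a weight is $\deg\lambda=\lambda_1+\dots+\lambda_m$. For a supermodule $M$ over $G$ or $G_{ev}$, let $M(d)$ be the sum of its weight spaces of degree $d$. Each $M(d)$ is $G_{ev}$-stable. The generators of $\Lambda_+$ raise the degree by one, and those of $\Lambda_-$ lower it by one. Every subsupermodule is graded. A vector is called \emph{homogeneous} if it has both a degree and a parity. A $G$-supermodule $M$ that is free over $\Lambda_\pm$ has a homogeneous basis, obtained by lifting one of $M/\mathfrak m_\pm M$.

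We call $M$ \emph{bounded} if every $M(d)$ is finite-dimensional and $M(d)=0$ for $d\gg0$.

\begin{lm}\label{bounded}
A finitely generated ideal $\Gamma$ contains only finitely many weights of degree $\geq d$, for every $d$. Every $\Gamma$-restricted supermodule is bounded.
\end{lm}
\begin{proof}
Let $\lambda\leq\nu$, where $\nu$ is a generator of $\Gamma$, and let $\deg\lambda\geq d$. The first $m$ entries of $\lambda$ are at most $\nu_1$, and their sum is at least $d$. The last $n$ entries are at least $\nu_{m+n}$, and their sum is at most $\sum_i\nu_i-d$. This leaves finitely many $\lambda$. The second statement follows, because $L(\lambda)$ is finite-dimensional and lies in degrees $\leq\deg\lambda$.
\end{proof}

\begin{lm}\label{components}
A bounded $G_{ev}$-supermodule $N$ has a decreasing good (increasing Weyl) filtration if and only if every $N(d)$ has a finite good (Weyl) filtration.
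\end{lm}
\begin{proof}
Each $H^0_{ev}(\lambda)$ and $V_{ev}(\lambda)$ lies in a single degree. Hence the degree $d$ part of a filtration of $N$ is a filtration of $N(d)$ of the same kind, once repetitions are deleted. It is finite since $\dim N(d)<\infty$. Conversely, concatenate filtrations of the $N(d)$, starting from the top degree.
\end{proof}

For finite-dimensional $G_{ev}$-modules both properties pass to direct summands (II.4.16 of \cite{jan}). Thus, in the criteria below, one may equally well forget the parity and work with ordinary $G_{ev}$-modules.

For bounded $M$ we put $M^{\dt}=\bigoplus_dM(d)^*$, with the action \eqref{action}. The summand $M(d)^*$ has the same weights as $M(d)$. By (A), $\Dist(G)$ changes degrees by at most $mn$, so the action is locally finite and $M^{\dt}$ is a bounded $G$-supermodule. Working in one degree at a time, we see that $(M^{\dt})^{\dt}\simeq M$ and that taking annihilators is an inclusion reversing bijection between the subsupermodules of $M$ and of $M^{\dt}$. It interchanges unions and intersections of chains, and it dualizes the factors. The same construction applies to $G_{ev}$.

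\begin{lm}\label{dual}
Let $M$ be bounded.
\begin{enumerate}
\item $M$ has an increasing Weyl filtration if and only if $M^{\dt}$ has a decreasing good filtration. This holds for both $G$ and $G_{ev}$.
\item $(M^{\dt})^{\Uo}\simeq(M/M_U)^{\dt}$.
\item $M$ is $\Lambda_-$-free if and only if $M^{\dt}$ is $\Lambda_+$-free.
\end{enumerate}
\end{lm}
\begin{proof}
For (1), take annihilators and use (C). By \eqref{action}, a functional is killed by $\mathfrak m_+$ exactly when it vanishes on $\mathfrak m_-M$, which gives (2). Suppose that $M=\bigoplus_b\Lambda_-b$ for a homogeneous basis $\{b\}$. Only finitely many summands meet a given degree, so $M^{\dt}=\bigoplus_b(\Lambda_-b)^*$. Each $(\Lambda_-b)^*$ is $\Lambda_+$-free because $\Lambda_-$ is Frobenius. The converse is symmetric.
\end{proof}

\section{Good and Weyl filtrations}

\begin{lm}\label{onedegree}
Let $X$ be a $\Lambda_+$-free $G$-supermodule such that $N=X^{\Uo}$ lies in a single degree $d$. Then $X\simeq\ind N$.
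\end{lm}
\begin{proof}
If $0\neq v\in X(e)$, then $\Lambda_+v$ lies in degrees $\geq e$ and contains a nonzero invariant. Thus $e\leq d$. It follows that $\mathfrak m_+X(d)=0$, that is, $X(d)=N$. The projection $q:X\to X(d)=N$ commutes with $G_{ev}$ and kills $\mathfrak m_-X$, so it is a morphism of $P$-supermodules. Frobenius reciprocity gives a $G$-morphism $f:X\to\ind N$ with $\varepsilon f=q$. By (B), $f$ is bijective on $\Uo$-invariants. By Lemma \ref{free}(3), it is an isomorphism.
\end{proof}

\begin{pr}\label{filtration}
Let $M$ be a $\Lambda_+$-free $G$-supermodule, and let $N=M^{\Uo}$. Put
\[
F_d=\Lambda_+\cdot\bigoplus_{e\leq d-mn}M(e)\qquad(d\in\mathbb Z).
\]
Then $F_d$ is a $G$-subsupermodule lying in degrees $\leq d$, and $F_d/F_{d-1}\simeq\ind N(d)$.
\end{pr}
\begin{proof}
The direct sum above is stable under $\Dist(G_{ev})$ and $\Lambda_-$, so $F_d$ is a $G$-subsupermodule by (A). It lies in degrees $\leq d$ because $\Lambda_+$ raises degrees by at most $mn$.

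Choose a homogeneous $\Lambda_+$-basis of $M$. A vector of degree $e$ is a $\Lambda_+$-combination of basis elements of degrees $\leq e$. Hence $F_d$ is free on the basis elements of degree $\leq d-mn$, and $F_d/F_{d-1}$ is free on the cosets of the basis elements $b$ of degree exactly $d-mn$. The corresponding vectors $\omega_+b$ form a $K$-basis of $N(d)$, and their cosets form a $K$-basis of $(F_d/F_{d-1})^{\Uo}$. Thus $N(d)\subseteq F_d$, and the quotient map is a $G_{ev}$-isomorphism of $N(d)$ onto $(F_d/F_{d-1})^{\Uo}$. Now apply Lemma \ref{onedegree}.
\end{proof}

By Lemma \ref{bounded}, the following theorem contains Theorem 8.8 of \cite{zub}.

\begin{tr}\label{good}
For a bounded $G$-supermodule $M$ the following are equivalent.
\begin{enumerate}
\item $M$ has a decreasing good filtration.
\item $H^1(\Uo,M)=0$, and the $G_{ev}$-supermodule $M^{\Uo}$ has a decreasing good filtration.
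\end{enumerate}
\end{tr}
\begin{proof}
Assume (2). By Lemma \ref{free}, Proposition \ref{filtration} applies to $M$. We have $F_d=M$ for $d\gg0$ and $\bigcap_dF_d=0$. By Lemma \ref{components}, each $N(d)$ has a finite good filtration. The exact functor $\ind$ turns it into a finite good filtration of $F_d/F_{d-1}$. Refining the chain $\{F_d\}$ accordingly, we obtain (1).

Assume (1), and let $M=M_0\supseteq M_1\supseteq\dots$ be a good filtration with $M_i/M_{i+1}\simeq H^0(\lambda_i^{a_i})$. This factor is $\Lambda_+$-free by (B). Lifting a homogeneous basis of it to homogeneous vectors, we get $M_i=C_i\oplus M_{i+1}$, where $C_i$ is a graded free $\Lambda_+$-subsupermodule. For fixed $d$ the spaces $M_i(d)$ are finite-dimensional and have zero intersection, so they vanish for $i\gg0$. Therefore $M=\bigoplus_iC_i$ is free, and $H^1(\Uo,M)=0$. The same splitting shows that the natural $G_{ev}$-morphism
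\[
M_i^{\Uo}/M_{i+1}^{\Uo}\longrightarrow(M_i/M_{i+1})^{\Uo}\simeq H^0_{ev}(\lambda_i^{a_i})
\]
is bijective. Thus the $M_i^{\Uo}$ form a decreasing good filtration of $M^{\Uo}$.
\end{proof}

\begin{tr}\label{weyl}
For a bounded $G$-supermodule $M$ the following are equivalent.
\begin{enumerate}
\item $M$ has an increasing Weyl filtration.
\item $H_1(U,M)=0$, and the $G_{ev}$-supermodule $M/M_U$ has an increasing Weyl filtration.
\end{enumerate}
\end{tr}
\begin{proof}
By Lemmas \ref{free} and \ref{dual}, these are the two conditions of Theorem \ref{good} for $M^{\dt}$.
\end{proof}

For finite-dimensional $M$ this is Theorem 8.12 of \cite{zub}. For restricted $M$, the implication $(2)\Rightarrow(1)$ is an affirmative answer to Question 8.15 of \cite{zub}.

\begin{cor}\label{tilting}
A bounded $G$-supermodule $M$ is tilting if and only if it is free over both $\Lambda_+$ and $\Lambda_-$, $M^{\Uo}$ has a decreasing good filtration, and $M/M_U$ has an increasing Weyl filtration.
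\end{cor}

In \cite{zub} infinite Weyl filtrations are treated through truncations. For completeness we derive that form of the criterion too. Let $M$ be $\Gamma$-restricted. Let $\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\dots$ be finitely generated ideals with empty intersection such that every $\Gamma\setminus\Gamma_k$ is finite. Denote by $M_k=O^{\Gamma_k}(M)$ the smallest subsupermodule such that $M/M_k$ belongs to $\Gamma_k$.

\begin{cor}\label{truncation}
$M$ has an increasing Weyl filtration if and only if, for all $k$, we have $H_1(U,M_k)=0$ and $M_k/(M_k)_U$ has a Weyl filtration.
\end{cor}
\begin{proof}
Suppose that $M$ has an increasing Weyl filtration. Consider an extension with subobject $V(\mu^b)$ and quotient $V(\lambda^a)$, where $\mu\in\Gamma_k$ and $\lambda\notin\Gamma_k$. No weight of $V(\mu)$ is $\geq\lambda$. Hence a vector of weight $\lambda$ in the extension is primitive, and the extension splits by the universal property of $V(\lambda)$. We may therefore move the finitely many factors $V(\lambda^a)$ with $\lambda\notin\Gamma_k$ to the bottom of the filtration. They form a subsupermodule $M'$ such that $M/M'$ belongs to $\Gamma_k$. No nonzero quotient of $M'$ belongs to $\Gamma_k$, since the top of $V(\lambda^a)$ is $L(\lambda^a)$. Thus $M'=M_k$, and Theorem \ref{weyl} applies to $M_k$.

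Conversely, fix $d$. By Lemma \ref{bounded}, for $k\gg0$ the ideal $\Gamma_k$ has no weights of degree $\geq d$, so $M_k$ and $M$ agree in all degrees $\geq d$. Hence $(M/M_U)(d)=(M_k/(M_k)_U)(d)$ has a Weyl filtration, and $M=\bigcup_kM_k$. Over $\Lambda_-$ each $M_k$ is free, so it is a direct summand of $M_{k+1}$ with a free complement. Thus $M$ is $\Lambda_-$-free. Lemma \ref{components} and Theorem \ref{weyl} finish the proof.
\end{proof}

This is Corollary 8.14 of \cite{zub}. Together with Theorem \ref{good}, it gives the tilting criterion in the form of Theorem 8.16 of \cite{zub}.

\section{Steinberg supermodules}

In this section $K$ is perfect of characteristic $p>2$. The $r$-th Frobenius kernel $G_r$ contains $U$ and $\Uo$. Pulling back a $G_{ev}$-module $N$ along the $r$-th Frobenius morphism $G\to G_{ev}$ gives its \emph{even Frobenius twist} $N^{[r]}$ (cf. \cite{kuj}). The subsupergroups $U$ and $\Uo$ act trivially on $N^{[r]}$, and its restriction to $G_{ev}$ is the usual Frobenius twist.

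\begin{lm}\label{inj}
Let $H$ be one of $G$, $G_r$, $G_rT$. Let $N$ be a $G_{ev}$-supermodule that is injective over $H_{ev}$, and let $X=\ind N$. If $\omega_-$ acts injectively on $X^{\Uo}$, then $X$ is an injective $H$-supermodule.
\end{lm}
\begin{proof}
Since $H$ contains $U$ and $\Uo$, we have $P\cap H=U\rtimes H_{ev}$, and the Gauss decomposition restricts to $\Uo\times(P\cap H)\simeq H$. So restriction of functions identifies $X|_H$ with $\ind^H_{P\cap H}N$, compatibly with $\varepsilon$.

Let $Y$ be any $H$-supermodule containing $X$. Since $\omega_-\mathfrak m_-=0$, the element $\omega_-$ kills $Y_U$. Hence $X^{\Uo}$ embeds into $Y/Y_U$. As $N$ is injective, $\varepsilon:X^{\Uo}\to N$ extends to an $H_{ev}$-morphism $Y/Y_U\to N$, that is, to a $(P\cap H)$-morphism $q:Y\to N$. Frobenius reciprocity gives an $H$-morphism $f:Y\to X$ with $\varepsilon f=q$. By (B), $f$ is the identity on $X^{\Uo}$. By Lemma \ref{free}(3), $f|_X$ is an automorphism. Thus $X$ is a direct summand of $Y$.
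\end{proof}

Let $\rho_0$ be the half sum of the positive even roots. For integers $s_1,s_2$, put
\[
\pi=(p^r-1)\rho_0+s_1\sum_{i\leq m}\epsilon_i+s_2\sum_{i>m}\epsilon_i .
\]
Following \cite{zub}, we call $\St=H^0(\pi)$ a \emph{Steinberg supermodule} if it is irreducible. Marko's criterion \cite{marko} decides when this happens, but we do not need it. Let $T(\mu)$ and $T_{ev}(\mu)$ denote the indecomposable tilting supermodules of highest weight $\mu$ over $G$ and $G_{ev}$ (see \S 4 of \cite{zubmar}).

The module $\St_{ev}=H^0_{ev}(\pi)$ is the classical Steinberg module tensored with a character of $G_{ev}$. As in \cite{zub}, we use its classical properties (II.3.18, II.10.2, II.10.5 and II.E.9 of \cite{jan}; Proposition 2.1 of \cite{don}). It is irreducible, it is injective over $G_{ev,r}$ and $G_{ev,r}T$, and for every dominant $\lambda$,
\begin{equation}\label{classical}
\begin{aligned}
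\St_{ev}\otimes I_{ev}(\lambda)^{[r]}&\simeq I_{ev}(\pi+p^r\lambda),\\
\St_{ev}\otimes T_{ev}(\lambda)^{[r]}&\simeq T_{ev}(\pi+p^r\lambda).
\end{aligned}
\end{equation}

The next theorem comprises Lemma 10.7, Theorem 10.10 and Proposition 10.4 of \cite{zub}.

\begin{tr}\label{steinberg}
Let $\St=H^0(\pi)$ be a Steinberg supermodule and let $\lambda$ be dominant. Then
\begin{enumerate}
\item $\St$ is injective and projective over $G_r$ and over $G_rT$;
\item $\St\otimes I_{ev}(\lambda)^{[r]}\simeq I(\pi+p^r\lambda)$;
\item $\St\otimes T_{ev}(\lambda)^{[r]}\simeq T(\pi+p^r\lambda)$.
\end{enumerate}
\end{tr}
\begin{proof}
Being irreducible, $\St$ is isomorphic to $\St^{\dt}$. By (B) and Lemma \ref{dual}, it is $\Lambda_-$-free and $\St/\St_U\simeq\St_{ev}^{\dt}\simeq\St_{ev}$. The kernel of $\omega_-$ on $\St$ is therefore $\St_U$, which lies in degrees $<\deg\pi$. On the other hand, $\St^{\Uo}\simeq\St_{ev}$ lies in degree $\deg\pi$. So $\omega_-$ acts injectively on $\St^{\Uo}$.

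Lemma \ref{inj} now gives the injectivity in (1). Supertransposition preserves $G_r$ and $G_rT$, and $\St$ is self-dual. Hence, over either supergroup, every epimorphism onto $\St$ from a finite-dimensional supermodule splits. By local finiteness, $\St$ is projective.

Let $N$ be a $G_{ev}$-module, and put $X=\St\otimes N^{[r]}$ and $J=\St_{ev}\otimes N^{[r]}$. By the tensor identity, $X\simeq\ind J$. The algebras $\Lambda_\pm$ act on $X$ through the first factor only. Thus $X$ is free over both of them, $X^{\Uo}\simeq J\simeq X/X_U$, and $\omega_-$ acts injectively on $X^{\Uo}$. Every nonzero direct summand of $X$ has nonzero $\Uo$-invariants, so $X$ is indecomposable whenever $J$ is. Put $\mu=\pi+p^r\lambda$.

If $N=I_{ev}(\lambda)$, then $J\simeq I_{ev}(\mu)$ by \eqref{classical}. So $X$ is indecomposable, and it is injective by Lemma \ref{inj}. It contains $\ind H^0_{ev}(\mu)=H^0(\mu)$, and hence $L(\mu)$. This proves (2).

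If $N=T_{ev}(\lambda)$, then $J\simeq T_{ev}(\mu)$. So $X$ is indecomposable, and it is tilting by Corollary \ref{tilting}. Its highest weight is $\mu$, which proves (3).
\end{proof}

\section{An example}

Theorem \ref{weyl} fails without a finiteness assumption. Let $G=GL(1|1)$. Let $M$ have a basis consisting of even vectors $a_k$ of weight $(2k,-2k)$ and odd vectors $b_k$ of weight $(2k-1,1-2k)$, where $k\geq0$. Put
\[
e_{21}a_k=b_k,\qquad e_{12}a_k=b_{k+1},\qquad e_{21}b_k=e_{12}b_k=0 .
\]
The elements $e_{12}^2$, $e_{21}^2$, $e_{12}e_{21}+e_{21}e_{12}$ and $e_{11}+e_{22}$ all act as zero, and the action is locally finite. By (A), $M$ is a $G$-supermodule. It is $\Lambda_-$-free on the $a_k$. Since $G_{ev}=T$, the quotient $M/M_U$ is a countable direct sum of Weyl modules for $G_{ev}$. Thus $M$ satisfies condition (2) of Theorem \ref{weyl}.

A Weyl supermodule for $G$ is $\Lambda_-$-free, so its generator $v$ satisfies $e_{12}v=0$ and $e_{21}v\neq0$. But the kernel of $e_{12}$ on $M$ is spanned by the $b_k$, and these are killed by $e_{21}$. Hence $M$ contains no Weyl supermodule, and it has no increasing Weyl filtration.

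\end{document}
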